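\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fl}{\mathfrak l}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\fr}{\mathfrak r}
\newcommand{\w}{\mathfrak w}
\newcommand{\z}{\mathfrak z}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\CG}{\mathcal G}
\newcommand{\CI}{\mathcal I}
\newcommand{\CS}{\mathcal S}
\newcommand{\oU}{\operatorname{U}}
\newcommand{\oH}{\operatorname{H}}
\newcommand{\oI}{\operatorname{I}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Bil}{\operatorname{Bil}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Smod}{\mathrm{Smod}}
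\newcommand{\CW}{\mathrm{CW}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\ho}{\mathbin{\widehat\otimes}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\begin{document}

\title[Casselman--Wallach representations]{Casselman--Wallach representations of almost linear Nash groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Casselman--Wallach globalization theorem is extended from reductive groups to all almost linear Nash groups. Smooth representations that are finite extensions of algebraically simple ones are classified by algebraic modules, have contragredients, and are the smallest globalizations of their modules.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We use the terminology and the structure theory of \cite{Su2}. The facts we need about smooth representations are collected in Section \ref{secsm}. Throughout, $G$ is an almost linear Nash group, for instance the group of real points of any linear algebraic group. Lie algebras are denoted by the corresponding German letters, and $\oU(\g)$ is the enveloping algebra of $\g_\C$.

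Write $\Smod_G$ for the category of smooth Fr\'echet representations of $G$ of moderate growth. It is not abelian. When $G$ is reductive, the theorem of Casselman and Wallach \cite{Ca,Wa,BK} singles out an abelian subcategory and identifies it with the category of Harish-Chandra modules. Non-reductive groups, such as parabolic, mirabolic and Jacobi groups, enter as soon as representations are restricted, and \cite{WZ} describes the topological difficulties that they bring. In this article we extend the theorem to every $G$.

The convolution algebra $\CS(G)$ of Schwartz densities acts on each representation in $\Smod_G$.

\begin{dfn}\label{dcw}
A non-zero $V\in\Smod_G$ is called simple if $\CS(G)v=V$ for every non-zero $v\in V$. A representation in $\Smod_G$ is called a Casselman--Wallach representation if it has a finite filtration by closed subrepresentations with simple quotients. The full subcategory of these representations is denoted by $\CW(G)$.
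\end{dfn}

\begin{prp}\label{i1}
\begin{itemize}
\item[(a)] The category $\CW(G)$ is abelian, and all its morphisms have closed image.
\item[(b)] If $G$ is reductive, then $\CW(G)$ is the usual category of Casselman--Wallach representations.
\item[(c)] Every irreducible unitary representation of $G$ contains exactly one non-zero continuously embedded Casselman--Wallach representation, and this representation is simple.
\end{itemize}
\end{prp}

A maximal compact subgroup of $G$ cannot control these representations, since it may be trivial. We replace it by a family of algebraic structures, indexed as follows.

By a triple we mean $(H,\fa,\lambda)$, where $H$ is a Nash subgroup of $G$, $\fa$ is the Lie algebra of a normal unipotent Nash subgroup of $H$, and $\lambda:\fa\to i\R$ is an $H$-invariant linear map. Let $\mathfrak u_H$ be the Lie algebra of the unipotent radical of $H$. Define $\fa^+\subset\mathfrak u_H$ by
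\[
\fa^+/\ker\lambda:=\text{the center of the second center of }\mathfrak u_H/\ker\lambda .
\]
Then $\fa^+$ is $H$-stable, $\fa^+\supset\fa$, and $[\fa^+,\fa^+]\subset\ker\lambda$.

\begin{dfn}
A datum is a sequence of triples $\delta=(G_j,\fa_j,\lambda_j)_{0\le j\le n}$ starting with $(G,0,0)$, such that $\fa_n^+=\fa_n$ and, for $j<n$,
\begin{itemize}
\item $\fa_{j+1}=\fa_j^+\neq\fa_j$, and $\lambda_{j+1}$ extends $\lambda_j$;
\item $G_{j+1}$ is the stabilizer of $\lambda_{j+1}$ in $G_j$.
\end{itemize}
We say that $\delta$ has closed orbits if all the orbits $G_j\lambda_{j+1}\subset\Hom(\fa_{j+1},i\R)$ are closed. Changing the sign of every $\lambda_j$ gives a datum $-\delta$.
\end{dfn}

Given $\delta$, write $(J,\fa,\lambda)$ for its last triple. Fix a Levi decomposition $J=R\ltimes N$ and an $R$-stable complement $\w$ of $\fa$ in $\n$. By Lemma \ref{term}, $[\n,\n]\subset\fa$ and the form $\lambda([\,,\,])$ on $\w$ is non-degenerate. Let $\widetilde R$ be the resulting metaplectic double cover of $R$, taken to be $R\times\{\pm1\}$ if $\w=0$. Let $\omega=\omega_\delta$ be the smooth oscillator representation of $\widetilde R\ltimes N$ on which $\fa$ acts by $\lambda$. For every genuine $\tau\in\CW(\widetilde R)$, form the Schwartz induced representation
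\[
T(\delta,\tau):=\ind_J^G(\omega\ho\tau).
\]

\begin{thm}\label{i2}
Let $\delta$ run through representatives of the $G$-conjugacy classes of data, and let $\tau$ run through the isomorphism classes of genuine simple representations of $\widetilde R$. Then the representations $T(\delta,\tau)$ are simple and pairwise non-isomorphic, and every simple representation of $G$ is isomorphic to one of them.
\end{thm}

We say that $V\in\CW(G)$ has type $\delta$ if all its simple subquotients are of the form $T(\delta,\tau)$.

Fix a maximal compact subgroup $K$ of $R$, and a $K$-stable Lagrangian subspace $\fl\subset\w_\C$ which kills a non-zero vector $v_0\in\omega$. Thus $\fl$ is a space of annihilation operators. Put $\m:=\fa_\C\oplus\fl$. Let $\chi$ be the character of the nilpotent Lie algebra $\m$ which extends $\lambda$ and vanishes on $\fl$. A vector in an $\m$-module is called $\chi$-nilpotent if it is killed by a power of the kernel of $\chi:\oU(\m)\to\C$.

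\begin{dfn}
A Harish-Chandra module for $\delta$ is a $(\g,K)$-module of finite length all of whose vectors are $\chi$-nilpotent. These modules form a category $\HC_\delta$. For $V\in\Smod_G$, we write $\Gamma_\delta(V)$ for the $(\g,K)$-module of $K$-finite $\chi$-nilpotent vectors in the continuous dual $V'$.
\end{dfn}

Choose one datum in each conjugacy class, together with $R,\w,K$ and $\fl$. Let $\HC(G)$ be the direct sum of the categories $\HC_\delta$. Our main result is the following.

\begin{thm}\label{i3}
The functor $\Gamma:=\bigoplus_\delta\Gamma_\delta$ is an anti-equivalence from $\CW(G)$ to $\HC(G)$. It matches the representations of type $-\delta$ with $\HC_\delta$.

Consequently, every Casselman--Wallach representation is uniquely a finite direct sum of representations of non-conjugate types. Moreover, all the spaces $\Hom$ and $\Ext^1$ of $\CW(G)$ are finite dimensional.
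\end{thm}

For reductive $G$ there is only one datum, $\m=0$, and this is the classical equivalence. The uniqueness part of the classical theorem extends as follows.

\begin{dfn}
A globalization of $X\in\HC_\delta$ is a representation $E\in\Smod_G$, together with an injective $(\g,K)$-homomorphism $X\to E'$ such that the $G$-translates of its image separate the points of $E$.
\end{dfn}

No finiteness condition is imposed on $E$.

\begin{thm}\label{i4}
Let $X\in\HC_\delta$, and let $V$ be the Casselman--Wallach representation with $\Gamma(V)=X$. Then $V$ is a globalization of $X$, and it embeds continuously into every globalization of $X$, compatibly with the maps from $X$. If $\delta$ has closed orbits, then every globalization of $X$ equals $V$.
\end{thm}

All data have closed orbits when $G$ is reductive or has a compact Levi component. The same holds for the datum of a Jacobi group with generic central character. Some condition is necessary for uniqueness. For the $ax+b$ group, acting on functions on the dual of its translation subgroup, the module of distributions supported at $1$ is globalized both by $\CS((0,\infty))$ and by $\CS(\R)|_{[0,\infty)}$. We do not claim that our condition is the weakest possible.

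\begin{thm}\label{i5}
There is an exact contravariant functor $V\mapsto V^\vee$ on $\CW(G)$, with natural non-degenerate invariant pairings $V^\vee\times V\to\C$, such that $V^{\vee\vee}=V$. Let $E\in\Smod_G$ and $V\in\CW(G)$. Assume either that $E\in\CW(G)$, or that $V$ has type $\delta$ and $\delta$ has closed orbits. Then every invariant continuous bilinear form on $E\times V$ comes from a unique morphism $E\to V^\vee$.
\end{thm}

The smooth form of Mackey's method and the study of simple $\CS(G)$-modules are due to du Cloux \cite{dC3}, following Duflo's description of the unitary dual \cite{Du}. Our data are a recursive substitute for Duflo's linear forms of unipotent type. Proposition \ref{i1} and Theorem \ref{i2} should therefore be regarded as known in substance. We prove them because the intermediate steps are needed later.

Representations of finite length were studied by du Cloux for nilpotent and solvable groups \cite{dC1,dC2}, and by Guichardet and Conley for semidirect products with vector groups \cite{Gu,Co}. Sun \cite{Su1} carried Casselman--Wallach theory over to Jacobi groups with a fixed generic central character. To our knowledge, Theorems \ref{i3}, \ref{i4} and \ref{i5} are new for general $G$. Their reductive case is an input to the proof.

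The difficulty lies in the extensions. A representation of finite length lives on an infinitesimal neighborhood of an orbit, and such a neighborhood need not retract equivariantly onto the orbit, so the imprimitivity theorem does not apply. We instead globalize a Harish-Chandra module first over $J$, and then pass to $G$ by relative Lie algebra homology.

\section{Smooth representations}\label{secsm}

We refer to \cite{AG,dC3,CS} for Schwartz functions and for the category $\Smod_G$. This category is stable under closed subrepresentations, Hausdorff quotients and completed projective tensor products. The topology of $\CS(G)$ is defined by submultiplicative seminorms, and the action map $\CS(G)\ho V\to V$ is surjective. We write $\Bil_G(W,M)$ for the space of invariant continuous bilinear forms on $W\times M$, and call its elements pairings.

On a Nash manifold which is not regarded as a group, $\CS$ denotes the space of Schwartz functions. Restriction to a closed Nash submanifold is surjective. The Schwartz functions on an open semialgebraic subset are those which are flat on its complement. Multiplication by a nowhere vanishing Nash function is invertible. The same statements hold for Schwartz sections.

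For a Nash subgroup $H$ of $G$ and $W\in\Smod_H$, let $\ind_H^GW\in\Smod_G$ be the space of Schwartz sections of the bundle $G\times_HW$. Put
\[
\oI_H^GW:=(\CS(G)\ho W)_H,
\]
where the coinvariants are formed with right translations on $\CS(G)$.

\begin{prp}[\cite{dC3,CS}]\label{ind}
The functor $\ind_H^G$ is exact and transitive, and evaluation at the base point maps $\ind_H^GW$ onto $W$. For $E\in\Smod_G$, one has $\ind_H^G(E|_H)=\CS(G/H)\ho E$. The space $\oI_H^GW$ is Hausdorff, and
\[
\oI_H^GW\cong\ind_H^G(W\otimes\Delta),\qquad \Delta:=|\det\mathrm{Ad}_{\g/\mathfrak h}|^{-1}.
\]
For $M\in\Smod_G$, one has $\Bil_G(\oI_H^GW,M)=\Bil_H(W,M)$. Here $\beta$ on the right corresponds to
\begin{equation}\label{frob}
(\phi\otimes w,m)\mapsto\int_G\beta(w,g^{-1}m)\,\phi(g).
\end{equation}
\end{prp}

The character $\Delta$ is trivial on unipotent Nash subgroups. Hence using $\oI$ in place of $\ind$ in the definition of $T(\delta,\tau)$ only twists $\tau$ by a character.

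Let $R$ be a reductive Nash group with a maximal compact subgroup $K$. Call a representation in $\Smod_R$ classical if it is admissible and is killed by an ideal of finite codimension in the center of $\oU(\fr)$. Recall that $(\fr,K)$-modules of finite length are admissible.

\begin{thm}[Casselman--Wallach, {\cite[Sections 11.6--11.9]{Wa}}]\label{cw}
\begin{itemize}
\item[(a)] Taking $K$-finite vectors is an equivalence from classical representations to $(\fr,K)$-modules of finite length. Its quasi-inverse $\sigma\mapsto\sigma^\infty$ is exact. The image of a morphism of classical representations is closed and has a closed linear complement.
\item[(b)] For $M\in\Smod_R$, every $(\fr,K)$-homomorphism $f:\sigma\to M'$ extends uniquely to an element of $\Bil_R(\sigma^\infty,M)$.
\end{itemize}
\end{thm}

Part (b) is usually stated in the following form: every $(\fr,K)$-homomorphism from $\sigma$ to the smooth functions of moderate growth on $R$ is given by a continuous functional on $\sigma^\infty$. Apply this, for each $m\in M$, to the functions $r\mapsto f(v)(r^{-1}m)$. The resulting bilinear form is continuous by the Banach--Steinhaus theorem.

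We also need the smooth Stone--von Neumann theorem, in the notation of the Introduction.

\begin{prp}[\cite{dC3}, {\cite[Introduction and Section 3]{Su1}}]\label{svn}
The exact functor $\tau\mapsto\omega\ho\tau$ is an equivalence from the genuine representations in $\Smod_{\widetilde R}$ to the representations in $\Smod_J$ on which $\fa$ acts by $\lambda$. Every pairing between $\omega\ho\tau$ and $\bar\omega\ho\tau_1$ is the tensor product of the standard pairing $\omega\times\bar\omega\to\C$ with a pairing between $\tau$ and $\tau_1$.
\end{prp}

\section{Casselman--Wallach representations}

The space $\CS(G)v$ is the image of a morphism, and the image of every morphism is $\CS(G)$-stable. Hence \emph{a non-zero $V\in\Smod_G$ is simple if and only if every non-zero morphism of $\Smod_G$ with target $V$ is surjective.} We use this criterion freely.

\begin{prp}\label{closed}
Let $V\in\CW(G)$. Every morphism $f:E\to V$ in $\Smod_G$ has closed image. All closed subrepresentations and Hausdorff quotients of $V$ belong to $\CW(G)$.
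\end{prp}

\begin{proof}
Use induction on the length of a filtration as in Definition \ref{dcw}, and let $V_1$ be its first non-zero term. The image $Q$ of $E$ in $V/V_1$ is closed, and $f(f^{-1}(V_1))$ is either $V_1$ or $0$. In the first case, $f(E)$ is the inverse image of $Q$. In the second case, the open mapping theorem shows that $f(E)$ is the image of a continuous section of $V\to V/V_1$ over $Q$. In both cases it is closed.

If $W\subset V$ is a closed subrepresentation, then the sums of $W$ with the terms of the filtration are images of morphisms, and hence closed. The induced filtrations on $W$ and $V/W$ therefore consist of closed subspaces, and their quotients are zero or simple.
\end{proof}

Thus $\CW(G)$ is an abelian category whose objects have finite length.

\begin{prp}\label{red}
For a reductive Nash group $R$, the objects of $\CW(R)$ are the classical representations.
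\end{prp}

\begin{proof}
Let $V$ be an irreducible classical representation, and let $f:E\to V$ be non-zero. Then $E/\ker f$ is classical, so $f$ is surjective by Theorem \ref{cw}. Hence $V$ is simple.

Conversely, let $V$ be simple. Write $V=\CS(R)/L$ with $L$ a closed left ideal. The endomorphisms of $V$ form a division algebra, whose opposite is $\{a\in\CS(R)\mid La\subset L\}/L$. This algebra carries a non-zero submultiplicative seminorm, so it is $\C$ by the Gelfand--Mazur theorem. Hence an ideal of finite codimension in the center of $\oU(\fr)$ kills $V$. By Harish-Chandra's theorems, a non-zero $K$-finite vector generates an admissible $(\fr,K)$-module whose closure is $R$-stable. This closure is $V$, so $V$ is admissible. Both classes are stable under extensions, and the proposition follows.
\end{proof}

\section{Simple representations}

Let $A$ be a normal abelian unipotent Nash subgroup of $G$. Until Lemma \ref{term}, $\fa$ denotes its Lie algebra. Put $\hat\fa:=\Hom(\fa,i\R)$. The Fourier transform identifies $\CS(A)$ with $\CS(\hat\fa)$, and $\oU(\fa)$ with the polynomials on $\hat\fa$. For $E\in\Smod_G$ and a $G$-stable open semialgebraic set $\Omega\subset\hat\fa$, denote by $E_\Omega$ the image of the morphism $\CS(\Omega)\ho E\to E$.

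For $\mu\in\hat\fa$, write $H$ for its stabilizer, and put
\[
O:=G\mu,\qquad \partial O:=\overline O\setminus O,\qquad \Omega(O):=\hat\fa\setminus\partial O .
\]
Then $O$ is a closed Nash submanifold of the open semialgebraic set $\Omega(O)$.

\begin{lem}\label{core}
Let $W\in\Smod_H$, with $\fa$ acting by $\mu$. Let $E\in\Smod_G$, and let $p:E\to W$ be a surjective $H$-morphism. For $e\in E$, let $\Phi(e)$ be the smooth section $g\mapsto p(g^{-1}e)$ of $G\times_HW$ over $O$. Then $\Phi$ carries the actions of $\CS(\hat\fa)$ and $\oU(\fa)$ to multiplication by functions on $O$, and
\[
\Phi(E_{\Omega(O)})=\ind_H^GW .
\]
\end{lem}

\begin{proof}
The first assertion holds because $p(g^{-1}\exp(x)e)=\exp((g\mu)(x))\,p(g^{-1}e)$ for $x\in\fa$. It shows that the action map followed by $\Phi$ is the composition of the continuous surjections
\[
\CS(\Omega(O))\ho E\to\CS(O)\ho E=\ind_H^G(E|_H)\to\ind_H^GW .\qedhere
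\]
\end{proof}

\begin{prp}\label{mackey}
If $W\in\Smod_H$ is simple and $\fa$ acts on it by $\mu$, then $\ind_H^GW$ is simple. Every simple representation of $G$ is of this form, for some $\mu$ and $W$.
\end{prp}

\begin{proof}
Let $E\to\ind_H^GW$ be non-zero. Its composition $p$ with evaluation is non-zero, hence surjective. By Lemma \ref{core}, the original morphism is surjective. This proves the first assertion.

Now let $V$ be simple. Let $\Sigma\neq\emptyset$ be its support, that is, the complement of the largest open set $\Omega\subset\hat\fa$ with $C_c^\infty(\Omega)V=0$. If a $G$-stable open semialgebraic set $\Omega$ meets $\Sigma$, then $V_\Omega=V$, so $C_c^\infty(\Omega)V$ spans a dense subspace. Hence the intersection of two such sets also meets $\Sigma$. Apply Baire's theorem to the sets $GD\cap\Sigma$, where $D$ runs through the rational open balls which meet $\Sigma$. We obtain $\mu$ with $\overline O=\Sigma$. Put $\Omega:=\Omega(O)$, so that $V_\Omega=V$.

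Let $L\subset\CS(\Omega)$ be the ideal of functions vanishing on $O$. We claim that $LV=0$. Otherwise $L\ho V\to V$ is surjective, and $L^kV$ spans a dense subspace for every $k$. Take a non-zero $\ell\in V'$. By moderate growth, the distributions $\phi\mapsto\ell(\phi v)$ have order at most some $k$ independent of $v$. They are supported in $\Sigma$, so they kill $C_c^\infty(\Omega)L^{k+1}$. Thus $\ell$ vanishes on a dense subspace, which is absurd. The claim gives a continuous surjection $a:\CS(O)\ho V\to V$.

For $\varphi\in C_c^\infty(G)$ and $v\in V$, define
\[
f_{\varphi,v}(g\mu):=\int_H\varphi(gh)\,ghv\,dh,
\]
where $dh$ is a left Haar measure. These functions span a dense subspace of $\CS(O)\ho V$. Let $x\in\fa$, and write $\mathrm{Ad}_gx=\sum_kc_k(g)x_k$ in a basis of $\fa$. Then $f_{\varphi,xv}=\sum_kx_kf_{c_k\varphi,v}$. After applying $a$, the action of $x_k$ on $V$ may be replaced by multiplication by the function $\nu\mapsto\nu(x_k)$ on $O$. Since $\sum_kc_k(g)(g\mu)(x_k)=\mu(x)$, we get
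\[
a(f_{\varphi,xv})=\mu(x)\,a(f_{\varphi,v}).
\]
Therefore the largest Hausdorff quotient $W$ of $V$ on which $\fa$ acts by $\mu$ is non-zero. Lemma \ref{core} gives a surjective morphism $V\to\ind_H^GW$, which is an isomorphism because $V$ is simple. Finally, a non-zero morphism $E\to W$ induces a non-zero, hence surjective, morphism $\ind_H^GE\to V$. Evaluating at the base point shows that $E\to W$ is surjective. Thus $W$ is simple.
\end{proof}

\begin{lem}\label{term}
Let $(J,\fa,\lambda)$ be a triple with $\fa^+=\fa$, and put $\n:=\mathfrak u_J$. Then $[\n,\n]\subset\fa$, and the form $\lambda([\,,\,])$ on $\n/\fa$ is non-degenerate.
\end{lem}

\begin{proof}
Let $\z\subset\z_2$ be the center and the second center of $\bar\n:=\n/\ker\lambda$. The hypothesis says that both $\z$ and the center of $\z_2$ equal $\fa/\ker\lambda$. The ideal $[\bar\n,\bar\n]+\z$ commutes with $\z_2$, so it meets $\z_2$ in $\z$. Every non-zero ideal of $\bar\n/\z$ meets $\z_2/\z$ non-trivially. Hence $[\bar\n,\bar\n]\subset\z$, and the lemma follows.
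\end{proof}

\begin{prp}\label{class}
The simple representations of $G$ are exactly the representations $T(\delta,\tau)$ with $\tau$ simple.
\end{prp}

\begin{proof}
Let $(H,\fa,\lambda)$ be a triple. The representations of $H$ on which $\fa$ acts by $\lambda$ factor through the almost linear Nash group $H/\exp(\ker\lambda)$. In this group, $\fa^+/\ker\lambda$ is the Lie algebra of a normal abelian unipotent Nash subgroup. Starting from $(G,0,0)$, apply Proposition \ref{mackey} to this subgroup as long as $\fa^+\neq\fa$. The process stops since $\dim\fa$ increases. At the last step apply Proposition \ref{svn}, which preserves simplicity in both directions.
\end{proof}

In later inductions along a datum, we pass to the quotient by $\exp(\ker\lambda_j)$ in the same way without comment.

\section{Harish-Chandra modules}

In this section and the next three, we fix a datum $\delta$ and use the notation of the Introduction. Since $\m$ acts nilpotently on $\g_\C$, the $\chi$-nilpotent vectors of a $(\g,K)$-module form a submodule. For an $\m$-module $P$, put
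\[
\oH^*_\chi(P):=\oH^*(\m,P\otimes\C_{-\chi}),
\]
and call $P$ acyclic if $\oH^*_\chi(P)=0$.

Let $\CI\subset\oU(\n)$ be the ideal generated by the elements $x-\lambda(x)$, $x\in\fa$. Then $\CA:=\oU(\n)/\CI$ is the Weyl algebra of $\w$. The Fock module $F:=\CA v_0\subset\omega$ is stable under $\fr$ and under the inverse image $\widetilde K$ of $K$. We use two standard forms of Kashiwara's lemma:
\begin{itemize}
\item[(W1)] an $\CA$-module $P$ on which $\fl$ acts locally nilpotently equals $F\otimes\Hom_\CA(F,P)$;
\item[(W2)] an $\CA$-bimodule $P$ on which $\ad\w$ acts locally nilpotently equals $\CA\otimes P^{\ad\w}$.
\end{itemize}

For a genuine $(\fr,\widetilde K)$-module $\sigma$, put
\[
X_j(\sigma):=\oU(\g_j)\otimes_{\oU(\fj)}(F\otimes\sigma)\qquad(0\le j\le n).
\]
The following argument goes back to Blattner \cite{Bl}.

\begin{prp}\label{hcs}
The map $\sigma\mapsto X_0(\sigma)$ is a bijection between the isomorphism classes of simple genuine $(\fr,\widetilde K)$-modules and those of simple objects of $\HC_\delta$.
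\end{prp}

\begin{proof}
Let $\mathcal H_j$ be the category of $\chi$-nilpotent $(\g_j,K)$-modules on which $\fa_j$ acts by $\lambda$. By (W1), $\sigma\mapsto F\otimes\sigma$ is an equivalence onto $\mathcal H_n$.

Let $j<n$ and $Y\in\mathcal H_{j+1}$. Then $\widetilde Y:=\oU(\g_j)\otimes_{\oU(\g_{j+1})}Y$ lies in $\mathcal H_j$. Its Poincar\'e--Birkhoff--Witt filtration has graded module $\mathrm S(\g_j/\g_{j+1})\otimes Y$. For $x\in\fa_{j+1}$, the operator $x-\lambda(x)$ lowers the filtration by one. On the graded module it induces the derivation determined by
\begin{equation}\label{deriv}
y\mapsto\lambda([x,y]),\qquad y\in\g_j/\g_{j+1}.
\end{equation}
As $\g_{j+1}$ is the stabilizer of $\lambda_{j+1}$, these derivations span all derivations with constant coefficients. Hence the $\lambda$-eigenspace of $\fa_{j+1}$ in $\widetilde Y$ is $1\otimes Y$. Every non-zero submodule meets this eigenspace. So $\widetilde Y$ determines $Y$, and is simple if and only if $Y$ is simple.

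If $X\in\mathcal H_j$ is simple, let $Y\neq0$ be its $\lambda$-eigenspace for $\fa_{j+1}$. The map $\widetilde Y\to X$ is surjective, and its kernel does not meet $1\otimes Y$. Hence it is an isomorphism.
\end{proof}

Let $\CC$ be the category of $\chi$-nilpotent $(\fj,K)$-modules of finite length. In a non-zero object of $\CC$, the $\lambda$-eigenspace of $\fa$ is a non-zero submodule. So the simple objects of $\CC$ are the modules $F\otimes\sigma$ with $\sigma$ simple.

\begin{lem}\label{fin}
The category $\CC$ is stable under tensoring with Nash representations of $J$. Every finitely generated $(\fj,K)$-submodule of an object of $\HC_\delta$ belongs to $\CC$.
\end{lem}

\begin{proof}
A Nash representation of $J$ has a finite filtration with quotients $D$ on which $N$ acts trivially, and $D\otimes\sigma$ has finite length. This proves the first assertion. The second holds for $X_0(\sigma)$, which has a filtration with quotients $\mathrm S^p(\g/\fj)\otimes F\otimes\sigma$. It passes to extensions because $\oU(\fj)$ is Noetherian.
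\end{proof}

\begin{prp}\label{ext}
For $X,Y\in\HC_\delta$, the spaces $\Hom(X,Y)$ and $\Ext^1(X,Y)$ are finite dimensional.
\end{prp}

\begin{proof}
We may assume that $Y=X_0(\sigma)$ with $\sigma$ simple. Put $Y_j:=X_j(\sigma)\otimes\C_{-\chi}$. We show by descending induction that $\oH^*(\m/\fa_{j,\C},Y_j)$ has finite $K$-multiplicities. For $j=n$ this space is $v_0\otimes\sigma$.

For $j<n$, put $\fb:=(\fa_{j+1}/\fa_j)_\C$. Let $\mathfrak t\subset\fb^*$ be the image of $(\g_j/\g_{j+1})_\C$ under \eqref{deriv}. The graded complex of $\wedge^*\fb^*\otimes Y_j$ is a polynomial de Rham complex tensored with $\wedge^*(\fb^*/\mathfrak t)\otimes Y_{j+1}$. Its cohomology is represented by elements of $\wedge^*\fb^*\otimes Y_{j+1}$, and these are cocycles of the original complex. Hence
\[
\oH^q(\fb,Y_j)=\wedge^q(\fb^*/\mathfrak t)\otimes Y_{j+1}.
\]
The first factor has a finite $K$-stable filtration on whose quotients $\m$ acts trivially. The Hochschild--Serre spectral sequence completes the induction.

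It follows that $\oH^*(\m,D^*\otimes Y)^K$ is finite dimensional for every finite dimensional $\chi$-nilpotent $(\mathfrak k_\C+\m,K)$-module $D$. These spaces are the $(\g,K)$-extension spaces from $P_D:=\oU(\g)\otimes_{\oU(\mathfrak k_\C+\m)}D$ to $Y$. Now $X$ is a quotient of some $P_D$, and the kernel is a quotient of some $P_{D_1}$. The long exact sequence finishes the proof.
\end{proof}

\section{Exactness of the functor $\Gamma$}

Write $V'_K$ for the space of $K$-finite vectors in $V'$. The functor $V\mapsto V'_K$ takes short exact sequences in $\Smod_G$ to short exact sequences.

\begin{lem}\label{acy}
Let $P$ be an $\m$-module on which $\fa_j$ acts by $\lambda$. Suppose that $\oH^*(\fb,P\otimes\C_{-\chi})=0$ for some ideal $\fb$ of $\m/\fa_{j,\C}$. Then $P$ is acyclic.
\end{lem}

\begin{proof}
By Hochschild--Serre, $P\otimes\C_{-\chi}$ has no cohomology for $\m/\fa_{j,\C}$. Its $\fa_{j,\C}$-cohomology is $\oH^*(\fa_{j,\C})\otimes P\otimes\C_{-\chi}$, which is an iterated extension of copies of $P\otimes\C_{-\chi}$. Apply Hochschild--Serre once more.
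\end{proof}

\begin{prp}\label{gs}
Let $V=T(\delta_1,\tau)$ be simple. Then $V'_K/\Gamma_\delta(V)$ is acyclic. If $\delta_1$ is not conjugate to $-\delta$, then $\Gamma_\delta(V)=0$. If $\delta_1=-\delta$, then $\Gamma_\delta(V)=X_0(\tau'_{\widetilde K})$.
\end{prp}

\begin{proof}
An acyclic module has no non-zero $\chi$-nilpotent vector. So a $\chi$-nilpotent submodule of $V'_K$ with acyclic quotient must be $\Gamma_\delta(V)$. We prove the analogous statement for $G_j$, and for data $\delta_1$ which agree with $-\delta$ up to the index $j$, by descending induction.

If $j=n$, then $V=\bar\omega\ho\tau$, and $\fl$ acts on $\bar\omega$ by creation operators. In one variable, a creation operator on $\CS(\R)$ is a split injection with one dimensional cokernel, as the Hermite basis shows. Hence the Koszul complex $\wedge^*\fl\otimes\bar\omega$ is a topologically split resolution of $\C$. It follows that $\oH^*(\fl,V'_K)$ is $v_0\otimes\tau'_{\widetilde K}$, placed in degree zero. The submodule $F\otimes\tau'_{\widetilde K}$ has the same cohomology. So the quotient is acyclic by Lemma \ref{acy}.

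Let $j<n$. Then $V$ is a space of Schwartz sections over a $G_j$-orbit $O\subset\hat\fa_{j+1}$. Let $V^\circ\subset V$ be the closed subspace of Schwartz sections over $O\setminus\{-\lambda_{j+1}\}$. Let $\{x_k\}$ be an orthonormal basis of $\fa_{j+1}$ for a $K$-invariant inner product. The operator $\sum_k(x_k-\lambda(x_k))^2$ on $(V^\circ)'$ commutes with $K$. It is the transpose of multiplication by $\nu\mapsto-|\nu+\lambda_{j+1}|^2$, and is therefore invertible. On the other hand, it acts by zero on the twisted cohomology of the abelian algebra $(\fa_{j+1}/\fa_j)_\C$. By Lemma \ref{acy}, $(V^\circ)'_K$ is acyclic. This settles the case $-\lambda_{j+1}\notin O$.

In the other case, conjugate $\delta_1$ so that it agrees with $-\delta$ up to the index $j+1$, and write $V=\ind_{G_{j+1}}^{G_j}W$. The functionals killing $V^\circ$ are those supported at the base point. Thus we have an exact sequence
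\[
0\to\oU(\g_j)\otimes_{\oU(\g_{j+1})}W'_K\to V'_K\to(V^\circ)'_K\to0 .
\]
By induction, $P:=W'_K/\Gamma_\delta(W)$ is acyclic. As an $\m$-module, $\oU(\g_j)\otimes_{\oU(\g_{j+1})}P$ is an increasing union of iterated extensions of copies of $P$, so it is acyclic too. Therefore the $\chi$-nilpotent submodule $\oU(\g_j)\otimes_{\oU(\g_{j+1})}\Gamma_\delta(W)$ of $V'_K$ has acyclic quotient, as required.
\end{proof}

\begin{prp}\label{gex}
The functor $\Gamma$ is an exact contravariant functor from $\CW(G)$ to $\HC(G)$, and it takes simple objects to simple objects.
\end{prp}

\begin{proof}
Let $0\to V_1\to V\to V_2\to0$ be exact. Assume that the modules $P_i:=(V_i)'_K/\Gamma_\delta(V_i)$ are acyclic. Consider the exact sequence
\[
0\to P_2\to V'_K/\Gamma_\delta(V_2)\to(V_1)'_K\to0 .
\]
A vector of $\Gamma_\delta(V_1)$ generates a finite dimensional $\m$-module $D$ which is an iterated extension of copies of $\C_\chi$. Hence $\Ext^1_\m(D,P_2)=0$, and $D$ lifts to the middle term. The inverse image of the lift in $V'_K$ is an extension of $D$ by $\Gamma_\delta(V_2)$, so it is $\chi$-nilpotent. Thus $\Gamma_\delta(V)\to\Gamma_\delta(V_1)$ is surjective. Consequently $V'_K/\Gamma_\delta(V)$ is an extension of $P_1$ by $P_2$, and is acyclic. The proposition now follows by induction on length from Propositions \ref{class}, \ref{hcs} and \ref{gs}.
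\end{proof}

\section{Globalizations over $J$}

The ideal $\CI$ need not kill an object of $\CC$, but one of its powers does. Put $\CB_k:=\oU(\n)/\CI^k$. The next lemma is an equivariant form of a splitting used by du Cloux \cite{dC1}.

\begin{lem}\label{darb}
The maps $\CB_k\to\CA$ have $R$-equivariant algebra sections $s$, compatible as $k$ varies. The centralizer $\Lambda_k$ of $s(\CA)$ is a finite dimensional local algebra, and $\CB_k=s(\CA)\otimes\Lambda_k$.
\end{lem}

\begin{proof}
The group $R$ acts completely reducibly on each $\CB_k$. Given the section for $\CB_k$, lift its restriction to $\w$ to an equivariant linear map $s:\w\to\CB_{k+1}$. Put $P:=\CI^k/\CI^{k+1}$. By the Jacobi identity,
\[
c(x,y):=[s(x),s(y)]-\lambda([x,y])\in P
\]
is an $R$-invariant $2$-cocycle of the Koszul complex of the commuting operators $\ad\w$ on $P$. By (W2), this complex is a sum of polynomial de Rham complexes. Hence $c(x,y)=[x,b(y)]-[y,b(x)]$ for some equivariant $b:\w\to P$. Then $s-b$ satisfies the Weyl relations, and defines the next section.

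The tensor decomposition is (W2). The kernel of $\Lambda_k\to\C\subset\CA$ is nilpotent, so $\Lambda_k$ is local. Each $\CI^i/\CI^{i+1}$ is finitely generated over $\CA$, so its space of $\ad\w$-invariants is finite dimensional by (W2). Hence so is $\Lambda_k$.
\end{proof}

\begin{lem}\label{integ}
Let $\n$ act by continuous operators on a Fr\'echet space $V$. Let $V_1$ be a closed submodule with a closed linear complement. If the actions on $V_1$ and $V_2:=V/V_1$ come from objects of $\Smod_N$, then so does the action on $V$.
\end{lem}

\begin{proof}
Write $V=V_1\oplus V_2$, and let $\pi_1,\pi_2$ be the two group actions. The off-diagonal part of the action of $\n$ is a cocycle $c$, with values in the continuous linear maps $V_2\to V_1$. Hence the $1$-form $\pi_1(g)c(g^{-1}dg)\pi_2(g)^{-1}$ on $N$ is closed. Its primitive
\[
b(\exp x):=\int_0^1\pi_1(\exp tx)\,c(x)\,\pi_2(\exp(-tx))\,dt
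\]
satisfies $b(gh)=b(g)+\pi_1(g)b(h)\pi_2(g)^{-1}$. Therefore
\[
g(v_1,v_2):=(\pi_1(g)v_1+b(g)\pi_2(g)v_2,\ \pi_2(g)v_2)
\]
is a smooth representation with the given differential. It has moderate growth, because $\exp:\n\to N$ is a Nash diffeomorphism.
\end{proof}

Since $N$ is connected, continuous $\n$-homomorphisms between objects of $\Smod_N$ are $N$-equivariant. In particular the action in Lemma \ref{integ} is unique.

Let $X\in\CC$ be killed by $\CI^k$. Through $s$ it is an $\CA$-module, and $\fl$ acts locally nilpotently since it does so on the composition factors. By (W1),
\[
X=F\otimes\sigma,\qquad\sigma:=\Hom_\CA(F,X).
\]
As $s$ is equivariant, $\sigma$ is a genuine $(\fr,\widetilde K)$-module. It depends exactly on $X$, so it has finite length. The action map $\Lambda_k\otimes\sigma\to\sigma$ is a homomorphism of $(\fr,\widetilde K)$-modules. By Theorem \ref{cw}, it extends to an equivariant action of $\Lambda_k$ on $\sigma^\infty$. (This use of functoriality also appears in \cite[Section 11]{CWYZ}.) Put
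\[
X^\infty:=\omega\ho\sigma^\infty\in\Smod_R .
\]
Then $\CB_k=\CA\otimes\Lambda_k$, and hence $\n$, acts continuously and $R$-equivariantly on $X^\infty$.

A composition series of $X$ gives a filtration of $X^\infty$ by complemented closed submodules. On its quotients $\n$ acts through $\omega$. By Lemma \ref{integ}, the action of $\n$ integrates to $N$, and by uniqueness the result is normalized by $R$. We have thus constructed an exact functor
\[
\CC\to\CW(J),\qquad X\mapsto X^\infty,
\]
such that $X$ is a dense $(\fj,K)$-submodule of $X^\infty$.

\begin{prp}\label{uj}
Let $X\in\CC$ and $M\in\Smod_J$.
\begin{itemize}
\item[(a)] Restriction is a bijection $\Bil_J(X^\infty,M)\to\Hom_{\fj,K}(X,M')$.
\item[(b)] Restriction is a bijection $\Hom_J(X^\infty,M)\to\Hom_{\fj,K}(X,M)$.
\item[(c)] For every Nash representation $D$ of $J$, one has $(D\otimes X)^\infty=D\otimes X^\infty$.
\end{itemize}
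\end{prp}

\begin{proof}
Both restriction maps are injective by density.

(a) Let $\sigma_0\subset\sigma$ be a finite dimensional $\Lambda_k$-submodule. By Lemma \ref{integ}, $\omega\otimes\sigma_0$ is an $N$-subrepresentation of $X^\infty$. We claim that the action map
\begin{equation}\label{sn}
\CS(N)\otimes_{\oU(\n)}(F\otimes\sigma_0)\to\omega\otimes\sigma_0
\end{equation}
is bijective. The source is right exact in $\sigma_0$, the target is exact, and $\Lambda_k$ is local. So we may assume that $\sigma_0=\C$. The source is then the quotient of $\CS(N)$ by the subspaces $\CS(N)(x-\chi(x))$, $x\in\m$. Dividing by those with $x\in\fa$ gives the twisted convolution algebra on $\w$, which the Weyl transform identifies with $\omega\ho\bar\omega$. The space $\fl$ acts on the second factor by creation operators, with one dimensional cokernel. This proves the claim.

Let $f\in\Hom_{\fj,K}(X,M')$. By \eqref{sn} and the open mapping theorem, $(\phi x,m)\mapsto\langle\phi f(x),m\rangle$ is a well defined continuous bilinear form on $(\omega\otimes\sigma_0)\times M$. An approximate identity shows that it extends $f$. Letting $\sigma_0$ vary, we get a linear map $\sigma\to(\omega\ho M)'$. It is an $(\fr,\widetilde K)$-homomorphism because $F$ is dense in $\omega$. By Theorem \ref{cw}(b), it extends to an $R$-invariant continuous form on $X^\infty\times M$. This form is $\n$-invariant by density, and hence $J$-invariant.

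(b) Let $f\in\Hom_{\fj,K}(X,M)$, and let $D\subset X$ be a finite dimensional generating subspace. The morphism $\CS(J)\otimes D\to X^\infty$ has dense image, so it is surjective by Proposition \ref{closed}. Suppose that $\sum_i\phi_ix_i=0$, with $\phi_i\in\CS(J)$ and $x_i\in X$. Let $\ell\in M'$, and let $J$ act on $\CS(J)$ by right translations. By (a), the form $(x,\phi)\mapsto\ell(\phi f(x))$ extends to some $\beta\in\Bil_J(X^\infty,\CS(J))$. Then
\[
0=\sum_i\beta(\phi_ix_i,\phi)=\sum_i\beta(x_i,\phi*\phi_i)=\ell\Big(\phi\sum_i\phi_if(x_i)\Big).
\]
As $\ell$ and $\phi$ are arbitrary, $\sum_i\phi_if(x_i)=0$. Hence $\sum\phi_ix_i\mapsto\sum\phi_if(x_i)$ is a well defined morphism $X^\infty\to M$. It extends $f$, again by an approximate identity.

(c) Apply (b) to $D\otimes X\to D\otimes X^\infty$ and to $X\to D^*\otimes(D\otimes X)^\infty$. This gives mutually inverse morphisms.
\end{proof}

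\section{Globalizations over $G$}

\begin{lem}\label{baire}
Let $Z$ be a Fr\'echet space. Let $B\subset Z$ be the increasing union of the images of a sequence of continuous linear maps $B_p\to Z$ from Fr\'echet spaces. Let $\iota:Z_0\to Z$ be a continuous linear map of Fr\'echet spaces, such that $\iota(Z_0)+B=Z$ and $\iota^{-1}(B)$ is closed. Then $B$ is closed.
\end{lem}

\begin{proof}
By Baire's theorem and the open mapping theorem, $Z_0\oplus B_p\to Z$ is surjective and open for some $p$. The inverse image of $B$ is the closed subspace $\iota^{-1}(B)\oplus B_p$.
\end{proof}

Let $X\in\HC_\delta$. By Lemma \ref{fin}, $X$ is the union of its $(\fj,K)$-submodules $X_\alpha\in\CC$, and these contain a cofinal sequence. Put $X^\infty:=\varinjlim X_\alpha^\infty$. By Proposition \ref{uj}(c), the action maps $\g\otimes X_\alpha\to X_\beta$ extend to $J$-morphisms $\g\otimes X_\alpha^\infty\to X_\beta^\infty$. By density they make $X^\infty$ a $(\g,J)$-module.

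Let $(\g,J)$ act on $\CS(G)$ by right translations. The standard complex for the relative Lie algebra homology of $\varinjlim\CS(G)\ho X_\alpha^\infty$ has terms
\[
C_i(X):=\varinjlim_\alpha\ \oI_J^G\big(\wedge^i(\g/\fj)\otimes X_\alpha^\infty\big).
\]
The group $G$ acts on it by left translations, and the differential maps each term of the limit continuously into a later one. The functor $X\mapsto C_*(X)$ is exact. Define
\[
\CG(X):=\oH_0(C_*(X)).
\]

\begin{prp}\label{glob}
The complex $C_*(X)$ is exact in positive degrees. The maps $\oI_J^GX_\alpha^\infty\to\CG(X)$ have closed kernels, and are surjective for large $\alpha$. With the quotient topology, $\CG$ is an exact functor $\HC_\delta\to\CW(G)$. It takes a simple module $X_0(\sigma)$ to the simple representation $\oI_J^G(\omega\ho\sigma^\infty)$.
\end{prp}

\begin{proof}
First let $X=X_0(\sigma)$, and let $X_{\le p}$ be its Poincar\'e--Birkhoff--Witt filtration. Filter $C_i(X)$ by the subspaces $\oI_J^G(\wedge^i(\g/\fj)\otimes X_{\le p-i}^\infty)$. Only the action of $\g$ on $X^\infty$ contributes to the graded differential. So the $p$-th graded complex is obtained by applying the exact functor $\oI_J^G((\,\cdot\,)^\infty)$ to the Koszul complex
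\[
\wedge^*(\g/\fj)\otimes\mathrm S^{p-*}(\g/\fj)\otimes F\otimes\sigma .
\]
This is exact for $p>0$. Hence the higher homology vanishes, and $\oI_J^G(\omega\ho\sigma^\infty)\to\CG(X)$ is bijective. Lemma \ref{baire}, with $Z_0=\oI_J^G(\omega\ho\sigma^\infty)$ and $Z=\oI_J^GX_{\le p}^\infty$, shows that the kernels are closed.

Now let $0\to X^1\to X\to X^2\to0$ be exact, and assume the first two assertions for $X^1$ and $X^2$. The long exact sequence gives the vanishing of higher homology for $X$, and an exact sequence
\[
0\to\CG(X^1)\to\CG(X)\to\CG(X^2)\to0 .
\]
Surjectivity for large $\alpha$ follows. For such $\alpha$, let $Z$ be the kernel of the continuous map $\oI_J^GX_\alpha^\infty\to\CG(X^2)$. Lemma \ref{baire}, with $Z_0=\oI_J^G(X_\alpha\cap X^1)^\infty$, shows that the kernel of $Z\to\CG(X)$ is closed.

By the open mapping theorem, the quotient topology is the same for all large $\alpha$. All maps induced by homomorphisms are then continuous. Finally, $\CG(X)\in\CW(G)$ by exactness and Proposition \ref{class}.
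\end{proof}

\begin{prp}\label{ug}
For $X\in\HC_\delta$ and $M\in\Smod_G$, there is a natural bijection
\[
\Bil_G(\CG(X),M)=\Hom_{\g,K}(X,M')=\Hom_{\g,K}(X,\Gamma_\delta(M)).
\]
The kernel in $M$ of the pairing attached to $f:X\to M'$ is the common kernel of the $G$-translates of $f(X)$.
\end{prp}

\begin{proof}
A pairing on $\CG(X)\times M$ is a compatible family of pairings on $\oI_J^GX_\alpha^\infty\times M$ which kills the boundaries. By Propositions \ref{ind} and \ref{uj}(a), compatible families correspond to $(\fj,K)$-homomorphisms $f:X\to M'$. The boundary of $y\otimes\phi\otimes x$ is, up to sign, $(\phi*y)\otimes x-\phi\otimes yx$. By \eqref{frob} and density, the family kills the boundaries if and only if $f$ commutes with $\g$. The last assertion also follows from \eqref{frob}.
\end{proof}

Summing over $\delta$, we get an exact functor $\CG:\HC(G)\to\CW(G)$ which preserves length. It satisfies $\Bil_G(\CG(X),V)=\Hom(X,\Gamma(V))$ for $V\in\CW(G)$.

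\section{Contragredients}

For $V\in\CW(G)$, put $V^\vee:=\CG(\Gamma(V))$. This is an exact contravariant functor which preserves length. The identity map of $\Gamma(V)$ gives a natural pairing $V^\vee\times V\to\C$. For simple $V$ it is a non-zero pairing between simple representations, so it is non-degenerate. By exactness and induction on length, it is non-degenerate for every $V$. We view $V^\vee$ as a subspace of $V'$.

The main point is to control the other subrepresentations of $V'$.

\begin{prp}\label{key}
Let $W=T(\delta,\tau)$, where $\tau\in\CW(\widetilde R)$ is genuine. Let $E\in\Smod_G$ have a non-degenerate pairing with $W$. Then there is an injective morphism $V\to E$, where $V\in\CW(G)$ has the same length as $W$. It can be taken to be bijective if $E\in\CW(G)$, or if $\delta$ has closed orbits.
\end{prp}

\begin{proof}
We prove this for $G_j$ and $W_j:=\oI_J^{G_j}(\omega\ho\tau)$, by descending induction. By non-degeneracy, $\fa_j$ acts on $E$ by $-\lambda$.

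If $j=n$, then $E=\bar\omega\ho\tau_1$ by Proposition \ref{svn}, and $\tau_1$ has a non-degenerate pairing with $\tau$. Hence $\tau_1$ is classical, and its $(\fr,\widetilde K)$-module is dual to that of $\tau$. We take $V=E$.

Let $j<n$, and put $H:=G_{j+1}$. By Proposition \ref{ind}, the pairing corresponds to some $\beta\in\Bil_H(W_{j+1},E)$. Let $E_1$ be the quotient of $E$ by the kernel of $\beta$ in $E$. By \eqref{frob}, $\beta$ is non-degenerate on $W_{j+1}\times E_1$, and the map $\Phi$ which Lemma \ref{core} attaches to $E\to E_1$ is injective. Let $O$ be the orbit of $-\lambda_{j+1}$, and put $\Omega:=\Omega(O)$. Then $E_\Omega$, with its quotient topology, is isomorphic to $\ind_H^{G_j}E_1$. By induction there is a morphism $V_1\to E_1$, and we take $V:=\ind_H^{G_j}V_1$. It has the right length by Proposition \ref{mackey}.

If $O$ is closed, then $E_\Omega=E$. This proves bijectivity when $\delta$ has closed orbits. Now assume that $E\in\CW(G_j)$. It remains to show that $E_\Omega=E$ and that $E_1\in\CW(H)$.

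The Zariski closure of $\partial O$ is $G_j$-stable and has smaller dimension than $O$, so it does not meet $O$. Hence there is a real polynomial $q$ which vanishes on $\partial O$ and nowhere on $O$. By Lemma \ref{core}, $q$ acts injectively on $E$ and bijectively on $E_\Omega$. By Proposition \ref{closed}, $E/E_\Omega$ is a Casselman--Wallach representation. By Proposition \ref{mackey}, each of its simple subquotients is a space of sections over an orbit. This orbit lies in $\partial O$, since $\CS(\Omega)$ kills $E/E_\Omega$. So $q$ kills these subquotients, and for large $k$,
\[
q^kE\subset E_\Omega=q^kE_\Omega .
\]
As $q$ is injective, $E=E_\Omega\cong\ind_H^{G_j}E_1$.

Since $\ind$ is exact and faithful, chains of closed subrepresentations of $E_1$ have bounded length. Let $Q$ be a quotient of consecutive terms in a maximal chain. A non-zero morphism $M\to Q$ has dense image, and so does $\ind M\to\ind Q$. The latter is surjective by Proposition \ref{closed}, because $\ind Q$ is a subquotient of $E$. Evaluating at the base point, we see that $M\to Q$ is surjective. Thus $Q$ is simple, and $E_1\in\CW(H)$.
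\end{proof}

\begin{thm}\label{dual}
Let $E\in\Smod_G$ and $V\in\CW(G)$. Assume either that $E\in\CW(G)$, or that $V$ has type $\delta$ and $\delta$ has closed orbits. Then $\Bil_G(E,V)=\Hom_G(E,V^\vee)$. Moreover, the natural morphism $V\to V^{\vee\vee}$ is an isomorphism for every $V\in\CW(G)$.
\end{thm}

\begin{proof}
By the closed graph theorem, it suffices to show that a pairing maps $E$ into $V^\vee\subset V'$. Put $\widetilde E:=E\oplus V^\vee$. If $V$ is simple, Proposition \ref{key} shows that the quotient of $\widetilde E$ by the kernel of $\widetilde E\to V'$ is simple. It contains $V^\vee$, so it equals $V^\vee$.

In general, take an exact sequence $0\to V_1\to V\to V_2\to0$ with non-zero ends, and use induction on length. Restriction to $V_1$ gives a morphism $\widetilde E\to V_1^\vee$. Its kernel $E_0$ pairs with $V_2$, so it maps into $V_2^\vee\subset V^\vee$. Since $V^\vee\to V_1^\vee$ is surjective, $\widetilde E=E_0+V^\vee$. This proves the first assertion.

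In particular, the pairing of $V$ with $V^\vee$ gives an injective morphism $V\to V^{\vee\vee}$. The two sides have the same length.
\end{proof}

\begin{thm}\label{equiv}
The functor $\Gamma:\CW(G)\to\HC(G)$ is an anti-equivalence, with quasi-inverse $X\mapsto\CG(X)^\vee$. The functor $\CG$ is an equivalence.
\end{thm}

\begin{proof}
For $V,W\in\CW(G)$, Theorem \ref{dual} and Proposition \ref{ug} give
\[
\Hom_G(W,V)=\Bil_G(V^\vee,W)=\Hom(\Gamma(V),\Gamma(W)).
\]
By naturality, this bijection is $f\mapsto\Gamma(f)$. So $\Gamma$ is fully faithful.

Let $X\in\HC(G)$, and put $V:=\CG(X)^\vee$. The pairing of $\CG(X)$ with $V$ corresponds to a natural homomorphism $\eta:X\to\Gamma(V)$. The pairing vanishes on $\CG(\ker\eta)\subset\CG(X)$, so $\ker\eta=0$. As the lengths agree, $\eta$ is an isomorphism. The last assertion holds because $\CG\circ\Gamma$ is the anti-equivalence $V\mapsto V^\vee$.
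\end{proof}

\section{Minimality and uniqueness of globalizations}

Let $S$ be a finite direct sum of simple representations of type $\delta$, so that $S=T(\delta,\tau)$ for some $\tau$. Let $E\in\Smod_G$ be paired with $S$, and let $S_0$ be the kernel of the pairing in $S$. Apply Proposition \ref{key} to $S/S_0$, and then use Theorem \ref{dual} and compare lengths. This shows that
\begin{equation}\label{ss}
\text{the image of $E$ in $S'$ contains }(S/S_0)^\vee .
\end{equation}

\begin{thm}\label{min}
Let $X\in\HC_\delta$ and $W:=\CG(X)$. Every globalization $E$ of $X$ embeds into $W'$, and $W^\vee\subset E$ with continuous inclusion. If $\delta$ has closed orbits, then $W^\vee=E$.
\end{thm}

\begin{proof}
Proposition \ref{ug} gives a pairing on $W\times E$ with zero kernel in $E$. By Theorem \ref{equiv}, its kernel in $W$ is $\CG(X^1)$ for a submodule $X^1\subset X$. This submodule maps to zero in $E'$, so it is zero. Thus the pairing is non-degenerate.

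The space $E\cap W^\vee$ is the image of the kernel of $E\oplus W^\vee\to W'$. So it is closed in $W^\vee$ by Proposition \ref{closed}. Suppose that it is a proper subspace. By Theorem \ref{dual}, it kills some simple subrepresentation $W_1\subset W$. Extend $W_1$ to a composition series $W_1\subset\dots\subset W_r=W$. We show that for each $k$ there is $e\in E$ with
\begin{equation}\label{step}
e|_{W_k}\in W_k^\vee\quad\text{and}\quad e|_{W_1}\neq0 .
\end{equation}
For $k=r$ this is a contradiction.

For $k=1$, \eqref{step} follows from \eqref{ss}. Assume it for some $k<r$, and put $Q:=W_{k+1}/W_k$. Since $W_{k+1}^\vee\to W_k^\vee$ is surjective, we may write
\[
e|_{W_{k+1}}=v+\xi,\qquad v\in W_{k+1}^\vee,\quad\xi\in Q'.
\]
Pair $\CS(G)$ with $S:=W_1\oplus Q$ by means of $\phi\mapsto(\phi e|_{W_1},\phi\xi)\in S'$. The kernel in $S$ does not contain $W_1$. By \eqref{ss}, there is $\phi\in\CS(G)$ with $\phi e|_{W_1}\neq0$ and $\phi\xi\in Q^\vee$. Then $\phi e$ satisfies \eqref{step} for $k+1$.

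Hence $W^\vee\subset E$, and the inclusion is continuous by the closed graph theorem. If $\delta$ has closed orbits, the opposite inclusion is given by Theorem \ref{dual}.
\end{proof}

\section{Proofs of the statements in the Introduction}

Parts (a) and (b) of Proposition \ref{i1} follow from Propositions \ref{closed} and \ref{red}. For (c), let $\pi$ be an irreducible unitary representation. Orbits of Nash actions are locally closed, so Mackey's theory applies at each step of the proof of Proposition \ref{class} (cf.\ \cite{Du}). It shows that $\pi$ is unitarily induced from the tensor product of the unitary oscillator representation with a genuine irreducible unitary representation $\tau_0$ of $\widetilde R$, for some datum $\delta$. Thus the simple representation $V:=T(\delta,\tau_0^\infty\otimes\Delta^{1/2})$ embeds continuously and densely into $\pi$. The inner product then embeds $\pi$ into the dual of the complex conjugate $\overline V$. By Theorem \ref{dual}, every Casselman--Wallach representation continuously embedded in $\pi$ lies in $\overline V{}^\vee$. The latter is simple, so it equals $V$.

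Theorem \ref{i2} follows from Proposition \ref{class}, together with Propositions \ref{hcs} and \ref{gs}, which recover $\tau$ and the class of $\delta$ from $\Gamma(T(\delta,\tau))$.

Theorem \ref{i3} combines Theorem \ref{equiv} with Propositions \ref{gs} and \ref{ext}.

In Theorem \ref{i4}, we have $V=\CG(X)^\vee$ by Theorem \ref{equiv}. It is a globalization of $X$ by the last assertion of Proposition \ref{ug}. The remaining assertions are Theorem \ref{min}. The inclusion found there respects the pairings with $\CG(X)$, and hence the maps from $X$.

Theorem \ref{i5} is Theorem \ref{dual}.

\end{document}
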